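\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hq}{\breve H^{-1,q}_\Gamma}
\newcommand{\oi}[1]{\left]#1\right[}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title[A criterion for maximal parabolic regularity]{A necessary and sufficient condition for maximal parabolic regularity of divergence operators with mixed boundary conditions}
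\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Dirichlet boundary parts and the exponents $q>2$ for which all real elliptic divergence operators have maximal parabolic regularity on $H^{-1,q}_\Gamma$. The Dirichlet part may be any closed set, and near the Neumann part we suppose only a measure density condition and a Poincar\'e inequality. The criterion is that a capacitary codimension of the Dirichlet part exceeds $q'$. If it is violated, a generic operator does not even generate a semigroup.
\end{abstract}

\maketitle

\section{Introduction}

Divergence operators $A=-\nabla\cdot\mu\nabla$ with real coefficients are known to have maximal parabolic regularity on Lebesgue spaces with hardly any assumption on the domain $\Omega$. Inhomogeneous Neumann data and sources concentrated on surfaces require the same property on the distribution space $\Hq$, where $\Gamma$ is the Neumann part of the boundary. Haller-Dintelmann and Rehberg \cite[Thm.~5.4]{HR} proved it for real symmetric $\mu$ on Gr\"oger regular sets with volume-preserving charts. Their range $2\le q<q^*_{\mathrm{iso}}$ is determined by elliptic regularity.

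Auscher, Badr, Haller-Dintelmann and Rehberg \cite{ABHR} reached all $q\ge2$ if the Dirichlet part $D=\partial\Omega\setminus\Gamma$ is a $(d-1)$-set and there are bi-Lipschitz charts around $\overline\Gamma$. Egert \cite{Eg} extended the underlying square root estimates to complex systems. Bechtel \cite{Bec}, building on \cite{BEH}, extended them to open sets that are locally uniform near $\Gamma$, still for Ahlfors--David regular $D$. This is the most general published setting we know. All these results give sufficient conditions, and all rest on the isomorphism $(A+1)^{1/2}:H^{1,q'}_\Gamma\to L^{q'}$. They leave open whether maximal regularity itself needs any hypothesis on $D$.

We show that it does, and we find the exact hypothesis. To every closed $D$ and every $p\in\oi{1,2}$ we attach a number $\beta(p)$. Roughly, it is the codimension of $D$, as seen by the $2$-capacity, in those balls in which $D$ is negligible for the $p$-capacity. Our main result, Theorem~\ref{t-main}, says that all real elliptic operators, symmetric or not, have maximal parabolic regularity on $\Hq$, $q>2$, if and only if
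\begin{equation}\label{e-crit}
 \beta(q')>q'.
\end{equation}
If \eqref{e-crit} fails, then for every real $\mu$ and a generic continuous factor $\xi$ the operator $\nabla\cdot\xi\mu\nabla$ generates no $C_0$-semigroup on $\Hq$. Such factors are the ones that occur in the quasilinear equations of \cite{HR}. Under the usual capacity density condition on $D$, \eqref{e-crit} is necessary for each single real $\mu$ (Theorem~\ref{t-fat}). For the pure Dirichlet problem the main result covers every open set.

Condition \eqref{e-crit} also yields maximal regularity for all complex coefficients if $\frac1q>\frac12-\frac2d$, which is no restriction for $d\le4$. The square root results guarantee this for general complex $\mu$ only if $\frac1q>\frac12-\frac1d-\epsilon$. On $\R^d$ such a gain of one Sobolev exponent goes back to Auscher \cite{Aus}.

Let us describe the method. Square roots are not used. For sufficiency we deduce from \eqref{e-crit} a Hardy inequality with a capacitary weight, and from this the $\mathcal R$-boundedness of the adjoint semigroup on $H^{1,q'}_\Gamma$. Hardy's inequality was brought into this subject in \cite{ABHR}. The form of \eqref{e-crit} is suggested by the dichotomy of Koskela and Zhong \cite{KZ} between thick and thin boundaries, see also \cite{Leh,Lew}. The way we exploit $q'>1$ is related to Wannebo's argument \cite{Wan}. For necessity, Baire's theorem provides resolvent bounds that are uniform under small changes of the coefficient. A slowly oscillating change modulates the rate at which $D$ absorbs heat. It therefore creates a large gradient unless little heat is absorbed, and this leads to \eqref{e-crit}.

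Section~\ref{s-ex} contains examples. If $D$ is the middle-thirds Cantor set on the boundary of a disc, maximal regularity holds for all $q\ge2$ except $q=\log\frac92/\log\frac32$. Every open subset of $\oi{2,\infty}$, including the empty one, is the set of admissible exponents of some Dirichlet problem. We also show that without capacity density no criterion independent of $\mu$ can be valid for each single operator. Section~\ref{s-rem} discusses the remaining hypotheses.

\section{Notation and general assumptions}

The following conventions hold in the whole paper.
\begin{itemize}
\item $\Omega\subseteq\R^d$, $d\ge2$, is open, possibly unbounded or disconnected. The set $\Gamma\subseteq\partial\Omega$ is relatively open, and $D:=\partial\Omega\setminus\Gamma$.
\item A coefficient function $\mu$ is a bounded, measurable, complex $d\times d$ matrix function with $\operatorname{Re}\mu(x)\zeta\cdot\overline\zeta\ge\mu_0|\zeta|^2$ for some $\mu_0>0$.
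\end{itemize}
Let $C^\infty_\Gamma$ consist of the restrictions to $\Omega$ of the functions in $C_c^\infty(\R^d\setminus D)$. Its closure in the Sobolev space $H^{1,p}(\Omega)$, whose norm we denote by $\|\cdot\|_{1,p}$, is $H^{1,p}_\Gamma$. The space of continuous antilinear forms on $H^{1,q'}_\Gamma$ is $\Hq$.

The space $H^{1,p}_\Gamma$ is stable under truncation of real functions and under multiplication by bounded Lipschitz functions on $\R^d$. For $p<2$, a cut-off shows that $C^\infty_\Gamma$ is dense in $V_p:=H^{1,2}_\Gamma\cap H^{1,p}(\Omega)$ for the sum of the two norms. In particular $V_p\subseteq H^{1,p}_\Gamma$. \emph{Functions on $\Omega$, and their gradients, are always extended by zero.} Norms of finite tuples $\mathbf f=(f_j)$ are formed with the Euclidean norm under the integral. By $\cM$ we denote the Hardy--Littlewood maximal operator, and by $c$ a positive generic constant.

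\begin{assumption}\label{a-geo}
There are a measurable set $U\supseteq\Omega$ and constants $c_0>0$, $r_0\in\left]0,1\right]$, $\kappa\ge1$ with the following property. Write $U(x,r):=U\cap B(x,r)$, and let $f_{x,r}$ be the mean of $f$ over this set. Then for all $x\in U$, $r\le r_0$ and $f\in C^\infty_\Gamma$
\[
 \text{a)}\quad |U(x,r)|\ge c_0r^d,\qquad
 \text{b)}\quad c_0\int_{U(x,r)}|f-f_{x,r}|\le r\int_{B(x,\kappa r)}|\nabla f| .
\]
\end{assumption}

This assumption is in force from now on. By continuity it extends to $x\in\overline U$. Integrals without a domain are taken over $U$.

\begin{remark}\label{r-geo}
Assumption~\ref{a-geo} holds in the following cases.
\begin{enumerate}
\item $\Omega$ is arbitrary and $\Gamma=\emptyset$. Take $U=\R^d$.
\item $U$ is a bounded Lipschitz domain, $F\subseteq\overline U$ is any closed set, $\Omega=U\setminus F$ and $D=F\cap\partial\Omega$. This contains the setting of \cite{HR}.
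\item $\Omega$ is locally an $(\epsilon,\delta)$-domain near $\Gamma$ in the sense of \cite{BEH,Bec}, say with $\delta\le1$. Fix a grid of cubes of diameter $\delta/8$. Let $U$ be the union of $\Omega$ and of the cubes containing a point at distance at least $\delta/4$ from $\Gamma$. Then a) follows from the corkscrew condition near $\Gamma$ in \cite[Sect.~2]{BEH}. If a small ball misses $\Gamma$, then $f$ is smooth on it and b) is classical. If it meets $\Gamma$, then $U(x,r)=\Omega\cap B(x,r)$, and b) follows by the standard chaining of balls along $\epsilon$-cigars, cf.~\cite[Sect.~9]{HaK}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

We put
\[
 S_r\phi(x):=r^{-d}\int_{U(x,r)}\phi,\qquad
 \osc_r(f):=r^{-d}\iint_{|x-y|<r}|f(x)-f(y)|^2\dd x\dd y .
\]
By Fubini's theorem and a), for $\phi\ge0$ and $s\le r_0$,
\begin{equation}\label{e-fub}
 \int_{U(x,r)}\phi\le c\int_{U(x,r+s)}S_s\phi,\qquad
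 \int_{U(x,r)}S_s\phi\le c\int_{U(x,r+s)}\phi .
\end{equation}
We begin with standard consequences of the Poincar\'e inequality, cf.~\cite{HaK}.

\begin{lemma}\label{l-poinc}
After decreasing $r_0$ and increasing $\kappa$, the following holds. Let $1<p\le2$, $f\in H^{1,p}_\Gamma$, $1\le b\le\min\{a,p\}$ and $\frac1b-\frac1a<\frac1d$. Put $G_bf:=\bigl(\cM((|f|+|\nabla f|)^b)\bigr)^{1/b}$.
\begin{enumerate}
\item $\|f-f_{x,r}\|_{L^a(U(x,r))}\le c\,r^{1+d/a-d/b}\|\nabla f\|_{L^b(B(x,\kappa r))}$ for $x\in\overline U$ and $r\le r_0$.
\item For $x,y\in U$ outside a null set and all $r>0$,
\begin{gather*}
 |f(x)-f(y)|\le c\,|x-y|\bigl(G_1f(x)+G_1f(y)\bigr),\\
 \|f-f(x)\|_{L^a(U(x,r))}\le c\,r^{1+d/a}G_bf(x).
\end{gather*}
\item $\osc_r(f)\le c\,\|f\|_\infty^{2-p}\,r^p\|f\|_{1,p}^p$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2r\le r_0$ and let $y\in U(x,r)$ be a Lebesgue point of $f$. Sum b) over the balls $B(y,2^{1-j}r)$, $j\ge0$, and use $U(x,r)\subseteq U(y,2r)$. This gives
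\[
 |f(y)-f_{x,r}|\le c\int_{B(y,2\kappa r)}|y-z|^{1-d}|\nabla f(z)|\dd z\le c\,r\,G_1f(y).
\]
Young's inequality yields i) with $r_0/2$ and $3\kappa$ in place of $r_0$ and $\kappa$. Part ii) follows for small $|x-y|$ and $r$. For large $|x-y|$ use $|f|\le G_1f$. For $r\ge r_0$, summing i) over a covering by balls of radius $r_0$ gives $\|f\|_{L^a(U(x,r))}\le c\,r^{d/b}G_bf(x)$, and $d/b<1+d/a$. Finally, iii) follows from ii) and the maximal theorem.
\end{proof}

The operator $A=A_\mu:H^{1,2}_\Gamma\to\breve H^{-1,2}_\Gamma$ is defined by $\langle Au,v\rangle=\int_\Omega\mu\nabla u\cdot\nabla\overline v$. Its negative generates an analytic semigroup $T(z)=\e^{-zA}$ on $L^2(\Omega)$, and we write $R_s:=(1+s^2A)^{-1}$. For real $\mu$ the operators $T(t)$, $t>0$, and $R_s$ are real and contractive in every $L^a$ norm, $1\le a\le\infty$, see \cite[Ch.~4]{Ouh}.

If $\chi$ is bounded and Lipschitz and $u=R_sg$, then, in the weak sense,
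\[
 (1+s^2A)(\chi u)=\chi g-s^2\mu\nabla u\cdot\nabla\chi-s^2\nabla\cdot(u\mu\nabla\chi).
\]
So the energy estimate gives
\begin{equation}\label{e-comm}
 \|R_s(\chi g)-\chi R_sg\|_2\le c\,s\|\nabla\chi\|_\infty\|g\|_2 .
\end{equation}

Next we introduce the geometric quantities. For $1<p\le2$, $x\in\overline U$ and $r>0$ define the \emph{capacity density}
\[
 \gamma_p(x,r):=\inf_{\psi\in C^\infty_\Gamma}r^{-d}\int_{U(x,r)}\bigl(|1-\psi|^p+r^p|\nabla\psi|^p\bigr).
\]
The infimum is the same over $H^{1,2}_\Gamma$, or over its Lipschitz elements with values in $[0,1]$. For $\Gamma=\emptyset$ and $U=\R^d$, the number $\gamma_p(x,r)$ is comparable to $r^{p-d}$ times the $p$-capacity of $\overline B(x,r)\setminus\Omega$ relative to $B(x,2r)$, cf.~\cite[Ch.~14]{Maz}. With
\[
 e_r(\psi):=|1-\psi|^2+r^2|\nabla\psi|^2
\]
we have $\gamma_2(x,r)=\inf_\psi S_re_r(\psi)(x)$. The function $\gamma_p$ is bounded and upper semicontinuous, and
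\begin{equation}\label{e-mono}
 \gamma_p(y,s)\le(r/s)^d\gamma_p(x,r)\qquad\text{if }B(y,s)\subseteq B(x,r).
\end{equation}
Testing with $\psi/\psi_{x,r}$ and using Lemma~\ref{l-poinc}~i), we find
\begin{equation}\label{e-maz}
 \gamma_2(x,r)|\psi_{x,r}|^2\le c\,r^{2-d}\int_{B(x,\kappa r)}|\nabla\psi|^2,\qquad\psi\in H^{1,2}_\Gamma,\ r\le r_0 .
\end{equation}
In particular,
\begin{equation}\label{e-zero}
 \gamma_2(x,r)=0\qquad\text{if }x\in\Omega,\ r\le r_0,\ \kappa r<\dist(x,D).
\end{equation}

\begin{definition}\label{d-beta}
Let $p\in\oi{1,2}$. A pair $(x,r)$ is \emph{$\delta$-thin} if $x\in U$, $0<r\le\delta$ and $\gamma_p(x,2r)\le\delta$. For $\rho\in\left]0,1\right]$ we set
\begin{gather*}
 m(x,r,s):=r^{-d}\int_{U(x,r)}\gamma_2(y,s)\dd y,\\
 \Theta_p(\rho):=\lim_{\delta\to0}\,\sup\{m(x,r,\rho r):(x,r)\text{ is $\delta$-thin}\},
\end{gather*}
with $\sup\emptyset=0$. The \emph{$p$-codimension} of $D$ and the \emph{capacitary weight} are
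\[
 \beta(p):=\liminf_{\rho\to0}\frac{\log\Theta_p(\rho)}{\log\rho}\in[0,\infty],\qquad
 \cW(x):=\sup_{r>0}\frac{\gamma_2(x,r)^{1/2}}{r}.
\]
\end{definition}

One may think of $m(x,r,\rho r)$ as the proportion of $B(x,r)$ that lies within distance $\rho r$ of a substantial piece of $D$. By \eqref{e-zero},
\begin{equation}\label{e-Wdist}
 \cW\le c\bigl(1+\dist(\cdot,D)^{-1}\bigr)\quad\text{on }\Omega .
\end{equation}

Given $s>0$, choose a maximal $s$-separated set $\{x_\nu\}\subseteq U$. Choose $c/s$-Lipschitz functions $\chi_\nu\ge0$ on $\R^d$ that vanish outside $B(x_\nu,2s)$ and sum to $1$ on $U$. We call this a \emph{partition at scale $s$}.

\begin{lemma}\label{l-glue}
Let $Y\subseteq U$ be bounded and $s,\epsilon>0$. There is $\psi\in H^{1,2}_\Gamma$ with bounded support and $0\le\psi\le1$ such that $S_se_s(\psi)\le c$ on $U$ and
\[
 S_se_s(\psi)(y)\le c\,\gamma_2(y,5s)+\epsilon,\qquad y\in Y .
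\]
\end{lemma}

\begin{proof}
Take almost minimizers $\psi_\nu$ for $\gamma_2(x_\nu,2s)$ with values in $[0,1]$. Put $\psi=\sum\chi_\nu\psi_\nu$, summing over the $\nu$ with $\dist(x_\nu,Y)<3s$. On $U(y,s)$, $y\in Y$, we have $1-\psi=\sum\chi_\nu(1-\psi_\nu)$, and hence $e_s(\psi)\le c\sum 1_{B(x_\nu,2s)}e_{2s}(\psi_\nu)$. Boundedly many of these balls meet $B(y,s)$, and they lie in $B(y,5s)$. So \eqref{e-mono} gives the second bound. The first follows from the product rule and the boundedness of $\gamma_2$.
\end{proof}

\section{Mapping properties for $\e^{-zA}$}

The aim of this section is the following estimate, which needs no condition on $D$.

\begin{theorem}\label{t-semi}
Let $p\in\oi{1,2}$, and suppose that $\mu$ is real or that $\frac1p<\frac12+\frac2d$. There are $\theta,c>0$ such that
\[
 \|(T(z_j)f_j)_j\|_{1,p}\le c\bigl(\|\mathbf f\|_{1,p}+\|\cW\mathbf f\|_p\bigr)
\]
for all finite tuples of $f_j\in C^\infty_\Gamma$ and $z_j\in\Sigma:=\{z:|\arg z|\le\theta,\ 0<|z|\le r_0^2\}$. The constants depend only on $d$, $p$, the bounds for $\mu$ and the constants in Assumption~\ref{a-geo}.
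\end{theorem}

We first record weighted bounds, obtained by the classical methods of Davies and Nash, cf.~\cite{Dav}.

\begin{lemma}\label{l-weight}
Let $a\in\oi{1,2}$, and suppose that $\mu$ is real or that $\frac1a<\frac12+\frac1d$. There is $\theta>0$ with the following property. Let $z\in\Sigma$ and $s=|z|^{1/2}$, and let $w>0$ be a bounded Lipschitz function on $\R^d$ with $|\nabla w|\le Nw/s$. Then, with $c$ depending on $N$,
\begin{align}
 \|wT(z)g\|_2+s\|w\nabla T(z)g\|_2&\le c\,\|wg\|_2,&&g\in L^2,\label{e-w1}\\
 \|w\nabla T(z)\psi\|_2&\le c\,\|w\nabla\psi\|_2,&&\psi\in H^{1,2}_\Gamma,\label{e-w2}\\
 \|wT(z)g\|_2+s\|w\nabla T(z)g\|_2&\le c\,s^{d/2-d/a}\|wg\|_a,&&g\in L^2\cap L^a.\label{e-w3}
\end{align}
\end{lemma}

\begin{proof}
Choose $\theta$ such that $|\arg(\mu\zeta\cdot\overline\zeta)|\le\frac\pi2-4\theta$. Let $|\arg\lambda|\le\frac\pi2+3\theta$ and $|\lambda|\ge Ks^{-2}$. Test the equation $(\lambda+A)u=g+A\psi$ with $w^2u$. For large $K=K(N)$ the terms containing $\nabla w$ can be absorbed, and we obtain
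\[
 |\lambda|^{1/2}\|wu\|_2+\|w\nabla u\|_2\le c\bigl(|\lambda|^{-1/2}\|wg\|_2+\|w\nabla\psi\|_2\bigr).
\]
Insert this into
\begin{gather*}
 T(z)g=\frac1{2\pi i}\int\e^{\lambda z}(\lambda+A)^{-1}g\dd\lambda,\\
 \psi-T(z)\psi=\frac1{2\pi i}\int\e^{\lambda z}(\lambda+A)^{-1}A\psi\,\frac{\mathrm d\lambda}\lambda,
\end{gather*}
where the path is the boundary of the region of these $\lambda$. This proves \eqref{e-w1} and \eqref{e-w2}, even for $|\arg z|\le2\theta$.

Next we show that for some $a_0\in\left[1,a\right[$
\begin{equation}\label{e-ultra}
 \|T(t)g\|_2\le c\,t^{d/4-d/(2a_0)}\|g\|_{a_0},\qquad0<t\le r_0^2 .
\end{equation}
Suppose $\frac1a<\frac1{a_0}<\frac12+\frac1d$. Summing Lemma~\ref{l-poinc}~i) over a covering gives $\|u\|_{a_0'}\le c\,r^{d/2-d/a_0}(r\|\nabla u\|_2+\|u\|_2)$. Apply this to the adjoint semigroup with $r=\sqrt t$, and dualize.

For real $\mu$ we take $a_0=1$. The same covering gives $\|u\|_2\le c(r\|\nabla u\|_2+r^{-d/2}\|u\|_1)$. Put $u=T(t)g$ and $r=\epsilon\sqrt t$, and note that $\sqrt t\|\nabla u\|_2\le c\|T(t/2)g\|_2$. The finite number $\Lambda=\sup_{t\le r_0^2}t^{d/4}\|T(t)g\|_2$ therefore satisfies $\Lambda\le c\epsilon\Lambda+c_\epsilon\|g\|_1$, and \eqref{e-ultra} follows.

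Write $\frac1a=\frac{1-\vartheta}{a_0}+\frac\vartheta2$. Stein--Weiss interpolation between \eqref{e-ultra} and \eqref{e-w1} for the weight $w^{1/\vartheta}$ gives $\|wT(t)g\|_2\le c\,s^{d/2-d/a}\|wg\|_a$ for $t=|z|/2$. Since $|\arg(z-t)|\le2\theta$, applying \eqref{e-w1} to $T(z-t)$ proves \eqref{e-w3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-semi}]
By hypothesis there is an exponent $a$ as in Lemma~\ref{l-weight} with $\frac1p-\frac1a<\frac1d$. Choose $b\in\oi{1,\min\{a,p\}}$ with $\frac1b-\frac1a<\frac1d$. Fix $f\in C^\infty_\Gamma$, $z\in\Sigma$, $s=|z|^{1/2}$ and $x\in U$, and put $w(y)=(1+|y-x|/s)^{-2d-3}$. For almost every $x$, Lemma~\ref{l-poinc}~ii) and a decomposition into dyadic annuli give
\[
 \|w(f-f(x))\|_{L^a(U)}\le c\,s^{1+d/a}G_bf(x).
\]
By \eqref{e-mono}, $\gamma_2(y,5s)\le c(1+|y-x|/s)^{d+2}s^2\cW(x)^2$. Also $\int w\phi\le c\int wS_s\phi$ for $\phi\ge0$. So for any $\omega>\cW(x)$, Lemma~\ref{l-glue} with $Y$ large and $\epsilon$ small provides $\psi$ with $\int w\,e_s(\psi)\le c\,s^{d+2}\omega^2$. Consequently, using H\"older's inequality for the first bound,
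\[
 \|w(1-\psi)\|_{L^a(U)}\le c\,s^{1+d/a}\omega,\quad\|w\nabla\psi\|_2\le c\,s^{d/2}\omega,\quad\|w\psi\|_2\le c\,s^{d/2}.
\]
Apply \eqref{e-w1} and \eqref{e-w2} to $f(x)\psi$, and apply \eqref{e-w3} to
\[
 f-f(x)\psi=(f-f(x))+f(x)(1-\psi).
\]
Since $w\ge c$ on $B(x,s)$, we obtain
\begin{equation}\label{e-point}
 S_s\bigl(|T(z)f|^2+|\nabla T(z)f|^2\bigr)\le c\,(G_bf+\cW|f|)^2\quad\text{a.e. on }U .
\end{equation}

Let $\phi_j=|T(z_j)f_j|^2+|\nabla T(z_j)f_j|^2$, $s_j=|z_j|^{1/2}$ and $H=(\sum_jS_{s_j}\phi_j)^{1/2}$. By \eqref{e-point} and the Fefferman--Stein inequality in $L^{p/b}(\ell^{2/b})$, we have $\|H\|_{L^p(U)}\le c(\|\mathbf f\|_{1,p}+\|\cW\mathbf f\|_p)$.

It remains to remove the averages, which we do as in \cite{AHM}. Let $O=\{x\in U:H(x)>t\}$ and $O^*=\{\cM1_O>c_1\}$. If $c_1$ is small, then $|U(y,s_j)\setminus O|\ge c_0s_j^d/2$ for $y\in U\setminus O^*$. By Fubini's theorem, $\int_{U\setminus O^*}\sum\phi_j\le c\int_{U\setminus O}H^2$. Hence
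\[
 \Bigl|\Bigl\{\sum\phi_j>t^2\Bigr\}\Bigr|\le c\,|O|+c\,t^{-2}\int_{\{H\le t\}}H^2 .
\]
As $p<2$, integration against $t^{p-1}\dd t$ gives $\|(\sum\phi_j)^{1/2}\|_p\le c\|H\|_{L^p(U)}$.
\end{proof}

\section{Maximal parabolic regularity for $A$}

\begin{definition}
We say that $-A$ \emph{generates a $C_0$-semigroup on} $X=\Hq$ if there is a $C_0$-semigroup $\tilde T$ on $X$ with $\langle\tilde T(t)g,f\rangle=\int_\Omega(T(t)g)\overline f$ for all $g\in L^2\cap L^q$ and $f\in C^\infty_\Gamma$. We denote its generator again by $-A$. The operator $A$ has \emph{maximal parabolic regularity on} $X$ if, in addition, for every $J=\oi{0,\tau}$, $\sigma\in\oi{1,\infty}$ and $g\in L^\sigma(J;X)$ the problem $u'+Au=g$, $u(0)=0$, has a unique solution in $W^{1,\sigma}(J;X)\cap L^\sigma(J;\operatorname{dom}_X(A))$.
\end{definition}

\begin{remark}
For bounded $\Omega$ these are the usual notions for the part of $A$ in $\Hq\subseteq\breve H^{-1,2}_\Gamma$, as used in \cite{HR}. For $q=2$ both properties always hold.
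\end{remark}

Let $\mathcal C$ be the set of real, bounded, uniformly continuous functions on $\Omega$ with positive infimum. It is an open subset of a Banach space under the supremum norm. Our main result is the following.

\begin{theorem}\label{t-main}
Let Assumption~\ref{a-geo} hold, let $q\in\oi{2,\infty}$ and $p=q'$. The following are equivalent.
\begin{enumerate}
\item $A_\mu$ has maximal parabolic regularity on $\Hq$ for every real coefficient function $\mu$.
\item For some real $\mu$, the set of $\xi\in\mathcal C$ for which $-A_{\xi\mu}$ generates a $C_0$-semigroup on $\Hq$ is not meagre.
\item $\beta(p)>p$.
\item $\|\cW f\|_p\le c\,\|f\|_{1,p}$ for all $f\in H^{1,p}_\Gamma$.
\end{enumerate}
The set of $q$ with these properties is open. If they hold and $\frac1q>\frac12-\frac2d$, then $A_\mu$ has maximal parabolic regularity on $\Hq$ for every complex $\mu$ as well.
\end{theorem}

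We call $D$ \emph{fat} if $\inf\{\gamma_2(z,r):z\in D,\ r\le r_0\}>0$. For $\Gamma=\emptyset$ this is the usual capacity density condition at small scales.

\begin{theorem}\label{t-fat}
Suppose in addition that $D$ is fat, and fix one real $\mu$. Then the following are equivalent.
\begin{enumerate}
\item $A_\mu$ has maximal parabolic regularity on $\Hq$.
\item $-A_\mu$ generates a $C_0$-semigroup on $\Hq$.
\item $\beta(p)>p$.
\item $\|f/\dist(\cdot,D)\|_p\le c\,\|f\|_{1,p}$ for all $f\in H^{1,p}_\Gamma$.
\end{enumerate}
\end{theorem}

The link with Theorem~\ref{t-semi} is the next lemma.

\begin{lemma}\label{l-weis}
Suppose that $\|(T(z_j)^*f_j)_j\|_{1,p}\le c\|\mathbf f\|_{1,p}$ for all finite tuples of $f_j\in C^\infty_\Gamma$ and $z_j\in\Sigma$. Then $A$ has maximal parabolic regularity on $\Hq$.
\end{lemma}

\begin{proof}
The estimate extends to $V_p$, which is therefore invariant. So the operators $T(\overline z)^*$, $z\in\Sigma$, extend to $H^{1,p}_\Gamma$ and obey the semigroup law. By Khintchine's inequality they form an $\mathcal R$-bounded family. They are weakly holomorphic and weakly continuous at $0$, because $L^2\cap L^q$ is dense in the dual of the reflexive space $H^{1,p}_\Gamma$. Hence they define an analytic $C_0$-semigroup.

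Its adjoint $\tilde T$ on the UMD space $\Hq$ is also an analytic $C_0$-semigroup that is $\mathcal R$-bounded on $\Sigma$, see \cite[Sect.~8.4]{HNVW}. Since $\tilde T(z)=\tilde T(z/k)^k$, the set $\{\e^{-\lambda z}\tilde T(z):|\arg z|<\theta\}$ is $\mathcal R$-bounded for large $\lambda$. By Weis' theorem \cite[Thm.~4.2]{Weis}, the negative generator of a bounded analytic semigroup on a UMD space has maximal regularity if the semigroup is $\mathcal R$-bounded on a sector. The shift $\lambda$ is irrelevant on bounded intervals.
\end{proof}

\subsection{Auxiliaries}

We fix $p\in\oi{1,2}$. The factor $M^{-p}$ in the following lemma drives both directions of the proof.

\begin{lemma}\label{l-avg}
Let $\psi_1,\dots,\psi_M\in H^{1,2}_\Gamma$ be real, let $r>0$, and put $\psi=\frac1M\sum_i\min\{1,2\psi_i^+\}$. Then
\begin{equation}\label{e-avg}
 |1-\psi|^p+r^p|\nabla\psi|^p\le c\,M^{-p}\sum_{i=1}^M2^{ip}e_{2^{-i}r}(\psi_i)\quad\text{a.e. on }U .
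\end{equation}
Consequently, for $x\in U$, $r\le r_0$ and $M\in\N$,
\begin{equation}\label{e-pcap}
 \gamma_p(x,2r)\le c\,M^{-p}\sum_{i=1}^M2^{ip}\,m(x,3r,2^{-i}r).
\end{equation}
\end{lemma}

\begin{proof}
Put $a_i=1_{\{\psi_i<1/2\}}(1+2^{-i}r|\nabla\psi_i|)$. Then $a_i^2\le8e_{2^{-i}r}(\psi_i)$ and $|1-\psi|+r|\nabla\psi|\le\frac2M\sum2^ia_i$. At a given point let $n$ be the largest index with $a_n\ne0$, if there is one, and let $\Lambda=\sum2^{ip}a_i^2$. Since $a_n\ge1$, we have $2^{np}\le\Lambda$. By the Cauchy--Schwarz inequality,
\[
 \sum_{i\le n}2^ia_i\le c\,2^{n(1-p/2)}\Lambda^{1/2}\le c\,\Lambda^{1/p}.
\]
This proves \eqref{e-avg}. For \eqref{e-pcap}, take $\psi_i$ from Lemma~\ref{l-glue} with $Y=U(x,3r)$ and $s=2^{-i}r/5$, and use \eqref{e-fub}.
\end{proof}

\begin{lemma}\label{l-light}
There are $c,c_1>0$ such that for all $x\in U$ and $r\le r_0$:
\begin{enumerate}
\item If $\sigma\le\frac1{4\kappa}$ and $\gamma_2(x,2r)\le\epsilon_\sigma:=c_0\sigma^d/8$, then $m(x,\frac32r,2\sigma r)\le c\,\sigma^2\gamma_2(x,2r)$.
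\item $S_r1_{\{\cW>c_1/r\}}(x)\le c\,\gamma_2(x,2r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be an almost minimizer for $\gamma_2(x,2r)$. In i), we have $|\psi_{y,2\sigma r}|\ge\frac12$ for all $y\in U(x,\frac32r)$. Apply \eqref{e-maz} on $B(y,2\sigma r)$ and integrate in $y$.

For ii), let $\phi=1_{U(x,2r)}e_{2r}(\psi)$. Suppose $y\in U(x,r)$ and $\cM\phi(y)\le c_2$, with $c_2$ small. For $s\le r/\kappa$ we then have $|\psi_{y,s}|\ge\frac12$, and \eqref{e-maz} gives $\gamma_2(y,s)\le c\,s^2/r^2$. For larger $s$ this bound is trivial. So $\cW(y)\le c_1/r$, and the weak type $(1,1)$ of $\cM$ finishes the proof.
\end{proof}

Let $\Theta^*_\delta(\rho)$ be the least constant such that $m(x,r,\rho r)\le\Theta^*_\delta(\rho)\gamma_2(x,2r)$ for all $\delta$-thin $(x,r)$. It is finite by \eqref{e-mono}. Put $\Theta^*=\lim_{\delta\to0}\Theta^*_\delta$, so that $\Theta_p\le c\,\Theta^*$.

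\begin{lemma}\label{l-power}
If $\Theta_p(\rho)=o(\rho^p)$ as $\rho\to0$, then $\Theta^*(\rho)\le c\,\rho^\beta$ for some $\beta>p$. In particular, $\beta(p)>p$ if and only if $\Theta_p(\rho)=o(\rho^p)$.
\end{lemma}

\begin{proof}
Let $\sigma\le\frac1{8\kappa}$, and let $(x,r)$ be $\delta$-thin with $\delta\le r_0$. For $y\in U(x,\frac32r)$ the pair $(y,\sigma r)$ is $\sigma^{-d}\delta$-thin. So by \eqref{e-fub}
\begin{equation}\label{e-step}
\begin{split}
 m(x,r,\sigma\rho r)&\le c\,r^{-d}\int_{U(x,\frac32r)}m(y,\sigma r,\sigma\rho r)\dd y\\
 &\le c\,\Theta^*_{\sigma^{-d}\delta}(\rho)\,m(x,\tfrac32r,2\sigma r).
\end{split}
\end{equation}
If $\gamma_2(x,2r)\le\epsilon_\sigma$, we continue with Lemma~\ref{l-light}~i). Otherwise we use the definition of $\Theta_p$ directly. Letting $\delta\to0$, we get
\[
 \Theta^*(\sigma\rho)\le\max\bigl\{c\,\sigma^2\Theta^*(\rho),\ \epsilon_\sigma^{-1}\Theta_p(\sigma\rho)\bigr\},
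\]
with $c$ independent of $\sigma$. If $c\,\sigma^{2-p}\le\frac12$, this implies $\sigma^{-jp}\Theta^*(\sigma^j)\to0$. Hence $\liminf_{\rho\to0}\rho^{-p}\Theta^*(\rho)=0$.

Now cover $U(x,\frac32r)$ by boundedly many balls $B(y,r/4)$ centred in this set. The pairs $(y,r/4)$ are $4^d\delta$-thin, and $\gamma_2(y,r/2)\le4^d\gamma_2(x,2r)$. So \eqref{e-step} also yields $\Theta^*(\sigma\rho)\le c\,\Theta^*(8\sigma)\Theta^*(\rho)$. By the first step there are $\sigma$ and $\beta>p$ with $c\,\Theta^*(8\sigma)\le\sigma^\beta$. This proves the bound for $\rho=\sigma^j$, and \eqref{e-mono} extends it to all $\rho$.
\end{proof}

The last auxiliary result moves averages past a factor $|f|^p$. Its proof combines Maz'ya's truncation with an argument of Nguyen \cite{Ngu}.

\begin{lemma}\label{l-trans}
For $f\in C^\infty_\Gamma$ there are numbers $J_k\ge0$ with $\sum_kJ_k\le c\|f\|_{1,p}^p$ such that for $r=2^{-k}\le r_0$ and $0\le\phi\le1$
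\[
 \int|f|^p\phi\le c\int|f|^pS_r\phi+c\,r^pJ_k,\qquad
 \int|f|^pS_{3r}\phi\le c\int|f|^p\phi+c\,r^pJ_k .
\]
The constants in these two inequalities do not depend on $p$.
\end{lemma}

\begin{proof}
Let $Z=\{(x,y)\in U^2:4|f(y)|\le|f(x)|\}$ and
\[
 J_k=r^{-d-p}\iint_{Z\cap\{|x-y|<3r\}}|f(x)|^p\dd x\dd y .
\]
The two left-hand sides are bounded by multiples of $r^{-d}\iint_{|x-y|<r}|f(x)|^p\phi(x)$ and $r^{-d}\iint_{|x-y|<3r}|f(x)|^p\phi(y)$. Outside $Z$ we may replace $|f(x)|$ by $4|f(y)|$. This gives both inequalities.

Further, $\sum J_k\le c\iint_Z|f(x)|^p|x-y|^{-d-p}$. For $l\in\mathbb Z$ let $f_l=\min\{(|f|-2^l)^+,2^l\}$. If $(x,y)\in Z$ and $2^{l+1}\le|f(x)|<2^{l+2}$, then $f_l(x)-f_l(y)=2^l$. By Lemma~\ref{l-poinc}~ii), $|x-y|$ is then at least $c\,2^l/G_1f_l(x)$ or at least $c\,2^l/G_1f_l(y)$. Integrating first in $y$ or in $x$, respectively, we see that these pairs contribute at most $c\|G_1f_l\|_p^p\le c\|f_l\|_{1,p}^p$. Finally, $\sum_l\|f_l\|_{1,p}^p\le c\|f\|_{1,p}^p$.
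\end{proof}

\subsection{Core of the proof of Theorem~\ref{t-main}: sufficiency}

\begin{proof}[Proof of iii) $\Rightarrow$ iv)]
We claim that for every $\epsilon>0$ there are $n,M,k_0\in\N$ such that for all $x\in U$ and $r=2^{-k}$, $k\ge k_0$,
\begin{equation}\label{e-local}
 2^{np}m(x,r,2^{-n}r)\le\epsilon\,\gamma_2(x,2r)+\frac\epsilon M\sum_{i=1}^M2^{ip}m(x,3r,2^{-i}r).
\end{equation}
By Lemma~\ref{l-power} we can choose $n$, and then $\delta\le r_0$, with $2^{np}\Theta^*_\delta(2^{-n})\le\epsilon$. Let $2^{-k_0}\le\delta$. If $(x,r)$ is $\delta$-thin, the first term on the right suffices. If not, the left-hand side is at most $c\,2^{np}\delta^{-1}\gamma_p(x,2r)$. By \eqref{e-pcap} the second term then suffices, once $c\,2^{np}\delta^{-1}M^{1-p}\le\epsilon$. This proves the claim.

Let $f\in C^\infty_\Gamma$ and $b_k=2^{kp}\int|f|^p\gamma_2(\cdot,2^{-k})$. The sum $\Lambda=\sum_{k\ge0}b_k$ is finite by \eqref{e-zero}. Multiply \eqref{e-local} by $2^{kp}|f(x)|^p$, integrate, and apply Lemma~\ref{l-trans} on both sides. We obtain
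\[
 b_{k+n}\le c\,\epsilon\Bigl(b_{k-1}+\frac1M\sum_{i=1}^Mb_{k+i}\Bigr)+c_\epsilon J_k,\qquad k\ge k_0,
\]
where $c$ is independent of $\epsilon$ and $p$. For $k<k_0+n$ we have $b_k\le c_\epsilon\|f\|_p^p$. Summation gives $\Lambda\le2c\,\epsilon\Lambda+c_\epsilon\|f\|^p_{1,p}$. We fix $\epsilon=1/(8c)$ and absorb the first term. By Lemmas~\ref{l-trans} and \ref{l-light}~ii),
\begin{align*}
 \|\cW f\|_p^p&\le c\|f\|_p^p+c\sum_{k\ge k_0}2^{kp}\int|f|^p1_{\{\cW>c_12^k\}}\\
 &\le c\|f\|_p^p+c\sum_{k\ge k_0}(b_{k-1}+J_k)\le c\|f\|_{1,p}^p .
\end{align*}
Fatou's lemma extends this to $H^{1,p}_\Gamma$.
\end{proof}

\begin{remark}\label{r-open}
With $n,M,k_0$ fixed, \eqref{e-local} remains true with $2\epsilon$ in place of $\epsilon$ for all exponents near $p$. The rest of the proof then applies unchanged. So iii) for $p$ implies iv) in a neighbourhood of $p$.
\end{remark}

\begin{proof}[Proof of iv) $\Rightarrow$ i) and of the assertion on complex coefficients]
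Applying iv) to $|\mathbf f|\in H^{1,p}_\Gamma$ gives $\|\cW\mathbf f\|_p\le c\|\mathbf f\|_{1,p}$. Now use Theorem~\ref{t-semi} for the adjoint coefficient function, and then Lemma~\ref{l-weis}. Note that $\frac1p<\frac12+\frac2d$ means $\frac1q>\frac12-\frac2d$.
\end{proof}

\subsection{Core of the proof of Theorem~\ref{t-main}: necessity}

The implication i) $\Rightarrow$ ii) is Baire's theorem. It remains to prove ii) $\Rightarrow$ iii), and the openness then follows from Remark~\ref{r-open}. For $f\in L^2(U)$ put
\[
 E(s,f):=\min_{\psi\in H^{1,2}_\Gamma}\bigl(\|f-\psi\|_{L^2(U)}^2+s^2\|\nabla\psi\|_2^2\bigr).
\]
Its square root is a seminorm in $f$. Let $\cF$ be the set of real $f\in V_p$ with $|f|\le1$. For real $\mu$ and $f\in\cF$, testing the equation for $R_sf$ with $R_sf-\psi$ gives
\begin{equation}\label{e-cea}
 \|f-R_sf\|_2^2+s^2\|\nabla R_sf\|_2^2\le c\,E(s,f),
\end{equation}
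where $c$ depends only on the bounds for $\mu$.

\begin{lemma}\label{l-nec}
Let $\mu$ be real. Suppose that for every $\eta>0$ there are $c_\eta,s_\eta>0$ with
\begin{equation}\label{e-star}
 \|R_s(1-R_s)f\|_2^2\le\eta\,E(s,f)+c_\eta s^p\|f\|_{1,p}^p,\qquad f\in\cF,\ s\le s_\eta .
\end{equation}
Then $\beta(p)>p$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{e-K}
 E(s,f)\le c\,s^p\|f\|_{1,p}^p,\qquad f\in\cF,\ s>0 .
\end{equation}
Since $\|f\|_2^2\le\|f\|_p^p$, \eqref{e-star} holds for all $s$ after enlarging $c_\eta$. The number $\Lambda=\sup_ss^{-p}E(s,f)$ is finite because $f\in H^{1,2}_\Gamma$. From $f-R_sf=2\int_0^sR_t(1-R_t)f\,\frac{\mathrm dt}t$ we get
\[
 \|f-R_sf\|_2^2\le c\,s^p\bigl(\eta\Lambda+c_\eta\|f\|_{1,p}^p\bigr).
\]
Using $R_sf$ as a competitor, \eqref{e-cea} gives $E(\sigma s,f)\le\|f-R_sf\|_2^2+c\,\sigma^2E(s,f)$. Hence
\[
 \Lambda\le c\,\sigma^{-p}\bigl(\eta\Lambda+c_\eta\|f\|_{1,p}^p\bigr)+c\,\sigma^{2-p}\Lambda .
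\]
Choosing first $\sigma$ and then $\eta$ small proves \eqref{e-K}.

\emph{Step 2.} Fix $M\in\N$, and let $(x,r)$ be $\delta$-thin with $\delta\le2^{-Mp}$. Choose a Lipschitz function $\phi\in H^{1,2}_\Gamma$ with $0\le\phi\le1$ and
\[
 \int_{U(x,2r)}\bigl(|1-\phi|^p+r^p|\nabla\phi|^p\bigr)\le c\,\delta r^d .
\]
Take $c/r$-Lipschitz functions with
\[
 1_{B(x,5r/4)}\le\zeta_1\le1_{B(x,3r/2)}\le\zeta_2\le1_{B(x,2r)}.
\]
Write $\zeta_2=\zeta_2\phi+\zeta_2(1-\phi)$. Estimate the first term by \eqref{e-K} and the second by its $L^2(U)$ norm. This gives $E(2^{-i}r,\zeta_2)\le c\,2^{-ip}r^d$ for $1\le i\le M$. Let $\psi_i$ be the corresponding minimizers, and form $\psi$ as in Lemma~\ref{l-avg}. Since $\zeta_2=1$ on $Y=U(x,\frac32r)$,
\[
 \int_Y\bigl(|1-\psi|^p+r^p|\nabla\psi|^p\bigr)\le c\,M^{1-p}r^d,\qquad
 \int_Y|\nabla\psi|^2\le c\,4^Mr^{d-2}.
\]
Now split
\[
 \zeta_1=\zeta_1\psi+\zeta_1(1-\psi)\phi+\zeta_1(1-\psi)(1-\phi).
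\]
The first term lies in $H^{1,2}_\Gamma$ and serves as its own competitor. The second lies in $\cF$, so \eqref{e-K} applies. The third is estimated in $L^2(U)$. For $\rho\le\frac14$ we obtain
\[
 E(\rho r,\zeta_1)\le c\,r^d\bigl(4^M\rho^2+M^{1-p}\rho^p+\delta\bigr).
\]
Testing $\gamma_2(y,\rho r)$ with the minimizer and using \eqref{e-fub}, we find $r^dm(x,r,\rho r)\le c\,E(\rho r,\zeta_1)$. Therefore $\Theta_p(\rho)\le c(4^M\rho^2+M^{1-p}\rho^p)$, with $c$ independent of $M$. So $\Theta_p(\rho)=o(\rho^p)$, and Lemma~\ref{l-power} applies.
\end{proof}

\begin{proof}[Proof of ii) $\Rightarrow$ iii)]
Denote the coefficient function in ii) by $\mu^T$, and put $R^\xi_s=(1+s^2A_{\xi\mu})^{-1}$. Suppose $-A_{\xi\mu^T}$ generates a $C_0$-semigroup on $\Hq$. By duality and the Laplace transform there is $n\in\N$ with
\begin{equation}\label{e-res}
 \|R^\xi_sf\|_{1,p}\le n\|f\|_{1,p},\qquad f\in V_p,\ s\le1/n .
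\end{equation}
For fixed $n$, the set of $\xi\in\mathcal C$ satisfying \eqref{e-res} is closed. This follows from Fatou's lemma, since $R^\xi_sf\in H^{1,2}_\Gamma$ depends continuously on $\xi$. By ii), one of these sets has an interior point $\xi_0$. Replace $\mu$ by $\xi_0\mu$. Then there are fixed $n$ and $\epsilon\in\oi{0,\frac12}$ such that \eqref{e-res} holds for $\xi=(1+\epsilon\chi)^{-1}$ whenever $\chi$ is real and Lipschitz with $|\chi|\le1$. We verify \eqref{e-star} for this $\mu$.

Let $K\ge1$, $s\le\min\{1/n,r_0/K\}$ and $\chi(x)=\sin(x_1/(Ks))$. For $f\in\cF$ put
\[
 v=R^\xi_sf,\qquad u=R_s(f-v),\qquad h=\epsilon^{-1}(v-R_sf).
\]
These functions are bounded by a constant, and by \eqref{e-res} their $H^{1,p}$ norms are at most $c\|f\|_{1,p}$. Testing the equation for $v$ with functions of the form $(1+\epsilon\chi)\varphi$ shows
\[
 (1+s^2A_\mu)v=f+\epsilon\chi(f-v)-\epsilon s^2\xi\mu\nabla v\cdot\nabla\chi .
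\]
Apply $R_s$, and use \eqref{e-comm} together with \eqref{e-cea} for $\xi\mu$. This gives
\[
 h=\chi u+g\qquad\text{with}\qquad\|g\|_2^2\le c\,K^{-2}E(s,f).
\]
Consequently, for $x,y\in U$,
\[
 u(x)\bigl(\chi(x)-\chi(y)\bigr)=h(x)-h(y)-g(x)+g(y)-\chi(y)\bigl(u(x)-u(y)\bigr).
\]
The set of $y\in B(x,Ks)$ with $|\chi(x)-\chi(y)|\le\tau$ has measure at most $c\sqrt\tau(Ks)^d$. By Assumption~\ref{a-geo}~a) it follows that $\int_{U(x,Ks)}|\chi(x)-\chi(y)|^2\dd y\ge c(Ks)^d$. So squaring the last identity and integrating over $|x-y|<Ks$ yields
\begin{align*}
 \|u\|_2^2&\le c\bigl(\|g\|_2^2+\osc_{Ks}(h)+\osc_{Ks}(u)\bigr)\\
 &\le c\,K^{-2}E(s,f)+c(Ks)^p\|f\|_{1,p}^p,
\end{align*}
by Lemma~\ref{l-poinc}~iii). Since $R_s(1-R_s)f=u+\epsilon R_s(\chi u+g)$, we obtain \eqref{e-star} by taking $K$ large. Lemma~\ref{l-nec} completes the proof of Theorem~\ref{t-main}.
\end{proof}

\subsection{Fat Dirichlet parts}

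\begin{proof}[Proof of Theorem~\ref{t-fat}]
Let $\varrho=\dist(\cdot,D)$ on $\Omega$ and $\varrho=0$ on $U\setminus\Omega$. Put $D_t=\{x\in U:\varrho(x)<t\}$. By fatness and \eqref{e-mono},
\begin{equation}\label{e-fat}
 \gamma_2(x,2t)\ge c\qquad\text{for }x\in\Omega\cap D_t,\ t\le r_0 .
\end{equation}
Together with \eqref{e-Wdist}, this shows that $1+\cW$ and $1+1/\varrho$ are comparable on $\Omega$. In view of Theorem~\ref{t-main}, only ii) $\Rightarrow$ iii) needs a proof. After transposing $\mu$ we have \eqref{e-res} for $\xi=1$, and we verify \eqref{e-star}.

Let $f\in\cF$, $K\ge1$, $s\le1/n$ and $t=Ks\le r_0/2$. Put $v=R_sf$ and $g=R_s(f-v)$. Then $|g|\le2$, $\|g\|_{1,p}\le c\|f\|_{1,p}$ and $s^2\|\nabla g\|_2^2\le c\,E(s,f)$.

We first estimate $g$ near $D$. Apply \eqref{e-maz} and Lemma~\ref{l-poinc}~i) on balls of radius $2\tau$ centred in $D$. Summing over a covering gives $\int_{D_\tau}g^2\le c\,\tau^2\|\nabla g\|_2^2$ for $\tau\le t$. For $M\in\N$, the function $\psi=\min\{1,(1+M^{-1}\log_2(\varrho/t))^+\}$ lies in $H^{1,2}_\Gamma$ after a cut-off, and
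\[
 e_{2t}(\psi)\le\phi:=c\,M^{-2}\sum_{i=0}^M4^i\,1_{D_{2^{-i}t}} .
\]
By \eqref{e-fat}, $S_{2t}\phi\ge c$ on $\Omega\cap D_t$. Therefore
\begin{align*}
 \int_{D_t}g^2&\le c\int g^2S_{2t}\phi\le c\int g^2\phi+c\|\phi\|_\infty\osc_{2t}(g)\\
 &\le c\,K^2M^{-1}E(s,f)+c_{K,M}\,s^p\|f\|_{1,p}^p .
\end{align*}

Away from $D$ we use $\zeta=\min\{1,(2\dist(\cdot,D)/t-1)^+\}$. With a partition at scale $s$, put $\tilde f=\sum\chi_\nu f_{x_\nu,s}$. Then, with norms over $\Omega$,
\[
 \|f-\tilde f\|_2^2+s^2\|\nabla\tilde f\|_2^2\le c\osc_{3s}(f)\le c\,s^p\|f\|_{1,p}^p .
\]
Test the equation for $v$ with $\zeta^2(v-\tilde f)\in H^{1,2}_\Gamma$, and drop the nonnegative term $s^2\int\zeta^2\mu\nabla v\cdot\nabla v$. With \eqref{e-cea} and Young's inequality we get
\begin{align*}
 \|\zeta(f-v)\|_2^2&\le\|f-v\|_2\|f-\tilde f\|_2+c\,s\|\nabla v\|_2\bigl(s\|\nabla\tilde f\|_2+K^{-1}\|v-\tilde f\|_2\bigr)\\
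 &\le c\,K^{-1}E(s,f)+c_Ks^p\|f\|_{1,p}^p .
\end{align*}
By \eqref{e-comm}, $\|\zeta g\|_2^2$ obeys a bound of the same form. Since $\zeta=1$ on $\Omega\setminus D_t$, choosing first $K$ and then $M$ large gives \eqref{e-star}.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Geometric constellations}

We write $\mathcal H^\alpha_\infty$ for the Hausdorff content. Recall that $D$ is an \emph{$\alpha$-set} if $\mathcal H^\alpha(D\cap B(z,r))$ is comparable to $r^\alpha$ for $z\in D$ and $r\le1$.

\begin{proposition}\label{p-ex}
Let $q\in\oi{2,\infty}$ and $p=q'$.
\begin{enumerate}
\item Suppose $\alpha>d-p$ and $\mathcal H^\alpha_\infty(D\cap B(z,r))\ge c\,r^\alpha$ for $z\in D$ and $r\le r_0$. Then $\beta(p)=\infty$.
\item Suppose $|\{y\in B(x,r):\dist(y,D)\le\rho r\}|\le c\,\rho^\beta r^d$ for all $x$ and all $r,\rho\le1$. Then $\beta(p)\ge\beta$.
\item Let $D\ne\emptyset$ be an $\alpha$-set. If $p\ne d-\alpha$, then every real $A_\mu$ has maximal parabolic regularity on $\Hq$. If $p=d-\alpha$, then no real $-A_\mu$ generates a $C_0$-semigroup there.
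\end{enumerate}
\end{proposition}

\begin{proof}
We first recall the standard content estimate, cf.~\cite[Thm.~5.9]{HeK}. For $1<a\le2$, $\alpha>d-a$, $z\in D$ and $r\le r_0$,
\begin{equation}\label{e-cont}
 \gamma_a(z,2\kappa r)\ge c\,r^{-\alpha}\mathcal H^\alpha_\infty(D\cap B(z,r)).
\end{equation}
Indeed, we may assume that the left-hand side is small. An almost minimizer $\psi\in C^\infty_\Gamma$ then has $|\psi_{y,r}|\ge\frac12$ for $y\in D\cap B(z,r)$, while it vanishes near $y$. Telescoping gives $1\le c\sum_jt_j^{1-d/a}\|\nabla\psi\|_{L^a(B(y,\kappa t_j))}$, where $t_j=2^{-j}r$. Since $\alpha>d-a$, some $j$ satisfies $\int_{B(y,\kappa t_j)}|\nabla\psi|^a\ge c\,r^{d-a-\alpha}t_j^\alpha$. Vitali's covering lemma yields \eqref{e-cont}.

If $(x,r)$ is $\delta$-thin, then $|U(x,r)\setminus\Omega|\le c\,\delta r^d$. So ii) follows from \eqref{e-zero}. In i), \eqref{e-cont} and \eqref{e-mono} show that $B(x,\frac32r)$ misses $D$ if $\delta$ is small. Hence $\Theta_p(\rho)=0$ for $\rho<\frac1{2\kappa}$.

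For $p\ne d-\alpha$, part iii) follows from i), ii) and Theorem~\ref{t-main}. Let $p=d-\alpha$. Then $\alpha>d-2$, so $D$ is fat by \eqref{e-cont}. Let $3r\le r_0$, and take $x\in\Omega$ with $\dist(x,D)<r/4$. Apply Assumption~\ref{a-geo}~b) to $\min\{1,(\dist(\cdot,D)/t-1)^+\}$, suitably cut off, and let $t\to0$. Since $\alpha<d-1$, this shows $|U(x,3r)\setminus\Omega|=0$.

Now \eqref{e-zero} gives $m(x,3r,2^{-i}r)\le c\,2^{-ip}$, and \eqref{e-pcap} gives $\gamma_p(x,2r)\le c\,M^{1-p}$ for all $M$. Thus $(x,r)$ is $r$-thin. On the other hand, for small $\rho$ the ball $B(x,r)$ contains $c\,\rho^{-\alpha}$ disjoint balls of radius $\rho r/2$ centred in $D$. On these, $\gamma_2(\cdot,\rho r)\ge c$. So $\Theta_p(\rho)\ge c\,\rho^p$, and Theorem~\ref{t-fat} applies.
\end{proof}

Part i) with $\alpha=d-1$ gives all $q\ge2$ for real coefficients. This covers the geometries of \cite{HR,ABHR,Bec} and needs no upper bound on the size of $D$. It also covers the Dirichlet problem on every simply connected planar domain, even with complex coefficients. Part iii) contains the Cantor set example from the introduction. Next we show that openness is the only general property of the set of admissible exponents.

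\begin{proposition}\label{p-any}
Let $I\subseteq\oi{2,\infty}$ be open, possibly empty. There is a bounded open set $\Omega\subseteq\R^d$ such that, with $\Gamma=\emptyset$, the following holds for every real $\mu$. For $q\in I$ the operator $A_\mu$ has maximal parabolic regularity on $\Hq$. For $q\in\oi{2,\infty}\setminus I$ its negative generates no $C_0$-semigroup there.
\end{proposition}

\begin{proof}
Let $Z=\{q':q\in\oi{2,\infty}\setminus I\}$. If $Z=\emptyset$, take a ball. Otherwise choose a sequence $(p_j)$ in $Z$ that has every point of $Z$ as a cluster point. Let $N_j\subseteq\N$ have $\lfloor(2-p_j)k\rfloor$ elements in $\{1,\dots,k\}$ for every $k$. The sets
\[
 \Bigl\{\sum_{k\in N_j}a_k2^{-k}:a_k\in\{0,1\}\Bigr\}\times[0,1]^{d-2}\times\{0\}\subseteq B(0,2d)
\]
carry $(d-p_j)$-regular measures, with constants independent of $j$. Choose balls $B_j$ in a bounded region whose doubles are disjoint. Let $C_j\subseteq B_j$ be the image of the $j$-th set under a similarity from $B(0,2d)$ onto $B_j$, and put $\Omega=\bigcup(B_j\setminus C_j)$. A ball centred outside $\bigcup B_j$ has a fixed proportion of its volume outside $\Omega$, so its capacity densities are bounded below.

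Let $p\notin Z$, say $|p-p_j|\ge\epsilon$ for all $j$. If $(x,r)$ is $\delta$-thin and $\delta$ is small, then $B(x,\frac32r)$ lies in one $B_j$. By \eqref{e-cont}, $B(x,\frac54r)$ can meet $C_j$ only if $p_j\ge p+\epsilon$. Hence $\beta(p)\ge p+\epsilon$.

Let $p\in Z$. Take a subsequence $p_j\to p$, and let $\Omega'$ be the union of the corresponding sets $B_j\setminus C_j$. A semigroup for $\Omega$ restricts to one for $\Omega'$, and $\partial\Omega'$ is fat by \eqref{e-cont}. The local computation in the proof of Proposition~\ref{p-ex}~iii) shows that $\beta(p_j)\le p_j$ for $\Omega'$ along the subsequence. By the openness in Theorem~\ref{t-main}, $\beta(p)\le p$. Now apply Theorem~\ref{t-fat} to $\Omega'$.
\end{proof}

\subsection{An exceptional operator: perforated cubes}

Fatness cannot be omitted in Theorem~\ref{t-fat}. The example uses the perforated domains of Cioranescu and Murat \cite{CM}, in which many small holes act like a constant potential.

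\begin{proposition}\label{p-cm}
Let $d=3$ and $q\in\oi{2,\infty}$. There are $\Omega$ and $\Gamma$ satisfying Assumption~\ref{a-geo} such that $\beta(q')\le q'$, although $-\Delta$ has maximal parabolic regularity on $\Hq$.
\end{proposition}

\begin{proof}
Let $p=q'$ and $n,l\in\N$ with $l\ge10n$. Divide $U=Q=\oi{0,1}^3$ into $l^3$ congruent cubic cells. Remove from each the concentric closed ball of radius $a=n^2l^{-3}$, and let $D$ be the union of the spheres. Below, $c$ is independent of $n$ and $l$, and $o(1)$ refers to $l\to\infty$ with $n$ fixed.

\emph{The weight.} Let $t(x)$ be the distance from $x$ to the nearest centre, and let $\psi=\min\{1,(t/a-1)^+\}$. Suppose $t(x)>3a$. Testing with $\psi$ gives $\gamma_2(x,r)=0$ for $r\le t(x)/3$, and $\gamma_2(x,r)\le c\,a\,r^{-1}(1+r^3l^3)$ otherwise. So $\cW\le c(n+a^{1/2}t^{-3/2})$ there. For $a<t\le3a$ we have $\cW\le c/(t-a)$, and the one-dimensional Hardy inequality applies.

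On a cell, with $\bar f$ the mean of $f$, we have $\|(f-\bar f)/t\|_p\le c\|\nabla f\|_p$. Moreover $a^{1/2}t^{-3/2}\le1/t$ for $t\ge a$, and the mean of $(a^{1/2}t^{-3/2})^p$ over the cell is at most $c\,n^p$. Altogether $\|\cW f\|_p\le c(\|\nabla f\|_p+n\|f\|_p)$ on $H^{1,p}_\Gamma$. By Theorem~\ref{t-semi},
\begin{equation}\label{e-cm}
 \|(T(z_j)g_j)_j\|_{1,p}\le c\bigl(\|\mathbf g\|_{1,p}+n\|\mathbf g\|_p\bigr),\qquad g_j\in H^{1,2}_\Gamma,\ z_j\in\Sigma .
\end{equation}
Conversely, since $f$ vanishes on the hole, Sobolev's inequality gives $a|\bar f|^2\le c\int|\nabla f|^2$ on each cell. Hence $\gamma_2(x,2/l)\ge c\,al$, and so $\cW\ge c\,n$.

\emph{The ground state.} Let $\varphi\ge0$ be the first eigenfunction of one perforated cell, with Neumann conditions on its faces and mean $1$. By symmetry, its periodic repetition is an eigenfunction of $A=-\Delta$. Testing with $\psi$ shows that the eigenvalue satisfies $\lambda\le c\,n^2$. Poincar\'e's inequality on the cells gives $\|\varphi-1\|_{L^2(Q)}=o(1)$.

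Following \cite{BM}, test the eigenvalue equation with $\min\{(\varphi-1+\eta)^+,2\eta\}$, $\eta\in\oi{0,1}$. This gives $\int_{\{|\varphi-1|<\eta\}}|\nabla\varphi|^2\le2\eta\lambda$. The complementary set has measure $o(1)$, so H\"older's inequality yields $\|\varphi-1\|_{H^{1,p}(Q)}=o(1)$.

Let $h$ be a Neumann eigenfunction of $Q$ with eigenvalue $\nu$. For $v\in H^{1,2}_\Gamma$,
\[
 \langle(A-\lambda-\nu)(\varphi h),v\rangle=-2\int_Q\overline v\,\nabla\varphi\cdot\nabla h=2\int_Q(\varphi-1)\nabla\cdot(\overline v\,\nabla h).
\]
So $(A-\lambda-\nu)(\varphi h)=o(1)$ in $\breve H^{-1,2}_\Gamma$. For $z\in\Sigma$ and $\tau\ge0$, the quotient $(\e^{-z\tau}-\e^{-z(\lambda+\nu)})/(\tau-\lambda-\nu)$ has modulus at most $c_{n,\nu}/(1+\tau)$. By the spectral theorem,
\begin{equation}\label{e-corr}
 \sup_{z\in\Sigma}\|T(z)(\varphi h)-\e^{-z\lambda}\varphi\,T_N(z)h\|_{1,2}=o(1),
\end{equation}
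where $T_N$ is the Neumann heat semigroup of $Q$.

\emph{A uniform bound.} Let $P$ be a Fej\'er mean of the cosine series on $Q$. It is contractive on $H^{1,p}(Q)$, and its range is spanned by finitely many Neumann eigenfunctions. Choose its order, depending on $n$ only, such that $n\|\mathbf f-P\mathbf f\|_p\le\|\mathbf f\|_{1,p}$. For $f_j\in C^\infty_\Gamma$ write
\[
 \mathbf f=\varphi P\mathbf f+\mathbf g,\qquad\mathbf g=(\mathbf f-P\mathbf f)+(1-\varphi)P\mathbf f .
\]
Since $P$ has finite rank, $\|\mathbf g\|_{1,p}+n\|\mathbf g\|_p\le(c+o(1))\|\mathbf f\|_{1,p}$, uniformly in the tuple. So \eqref{e-cm} handles $\mathbf g$. For $\varphi P\mathbf f$ we use \eqref{e-corr}, the convergence $\varphi\to1$ in $H^{1,p}(Q)$, and Theorem~\ref{t-semi} for $T_N$, for which $\cW=0$. For a sufficiently large $l=l(n)$ we obtain
\[
 \|(T(z_j)f_j)_j\|_{1,p}\le c\,\|\mathbf f\|_{1,p}\qquad\text{and}\qquad\|\cW\varphi\|_p\ge c\,n\|\varphi\|_{1,p}.
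\]

Let $\Omega$ be the union over $n$ of translates of these perforated cubes, at mutual distance at least $1$, and let $U$ be the union of the full cubes. The first estimate passes to $\Omega$, so Lemma~\ref{l-weis} applies. The second shows that iv) of Theorem~\ref{t-main} fails.
\end{proof}

\section{Concluding remarks}\label{s-rem}

\begin{remark}
Assumption~\ref{a-geo}~b) cannot be dropped. Let $C_n$ be the $n$-th stage of the middle-thirds Cantor set, and let $p=2-\log2/\log3$. Let $\Omega$ be a union of well separated horizontal translates of the uniformly Lipschitz domains
\[
 \{(x,y):-1<x<2,\ \dist(x,C_n)<y<2\},
\]
and let $D=\overline\Omega\cap\{y=0\}$. Then $D$ is fat by \eqref{e-cont}. The proof of Proposition~\ref{p-ex}~iii), used on the scales above $3^{-n}$, gives $\beta(p)\le p$. So the heat semigroup is not bounded on $H^{1,p}_\Gamma$ for small times, by the proof of Theorem~\ref{t-fat}.

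Let $\hat\Omega$ be the interior of the union of $\overline\Omega$ and its mirror image in $\{y=0\}$. On odd functions, the Neumann heat semigroup of $\hat\Omega$ is the semigroup just considered. So the Neumann Laplacian of $\hat\Omega$ generates no $C_0$-semigroup for $q=p'$. Yet with $U=\hat\Omega$ condition a) holds and $\cW=0$.
\end{remark}

\begin{remark}
For bounded $\Omega$, maximal parabolic regularity passes from $L^2$ and $\Hq$ to their real and complex interpolation spaces, see \cite[Lemma~5.3]{HR}.
\end{remark}

\begin{remark}
Suppose that $D$ is not fat and that $\beta(q')\le q'$. By Theorem~\ref{t-main} and Proposition~\ref{p-cm}, the coefficient functions with maximal regularity are then exceptional, but they may exist. We have not characterized them, and we do not know whether generation implies maximal regularity for them. The range $q<2$ and Robin terms have not been considered here.
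\end{remark}

\end{document}
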